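\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{euscript}
\usepackage{mathrsfs}

\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\D}{d}
\newcommand*{\borel}[1]{{\mathfrak B}(#1)}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\dz}[1]{{\EuScript D}(#1)}
\newcommand*{\dzi}[1]{\mathsf{Chi}(#1)}
\newcommand*{\pa}[1]{\mathsf{par}(#1)}
\newcommand*{\ff}{\mathcal F}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\kk}{\mathcal K}
\newcommand*{\lambdab}{{\boldsymbol\lambda}}
\newcommand*{\slam}{S_{\boldsymbol\lambda}}
\newcommand*{\tcal}{{\mathscr T}}

\begin{document}
\title[Normal extensions of weighted shifts on directed trees]
{Explicit normal extensions of unbounded weighted shifts
on directed trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

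\begin{abstract}
A short, self-contained proof of the
Budzy\'nski-Jab{\l}o\'nski-Jung-Stochel criterion for
subnormality of unbounded weighted shifts on directed
trees is given. An isometry is read off from the
consistency condition, and a normal extension is written
in terms of it as a $2\times 2$ operator matrix. The tree
and the weights are arbitrary, and the shift is only
required to be densely defined.
\end{abstract}
\maketitle

\section{Introduction}
Subnormal operators go back to Halmos \cite{hal1}. In the
bounded case they can be recognized by means of Stieltjes
moment sequences, as was shown by Lambert \cite{lam1}.
This test breaks down for unbounded operators, even within
the class of weighted shifts on directed trees introduced
in \cite{j-j-s} (cf.\ \cite{j-j-s2}; see also
\cite{bjjs26} for recent counterexamples among composition
operators). A substitute was found by Budzy\'nski,
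Jab{\l}o\'nski, Jung and Stochel. They proved that a
weighted shift on a directed tree is subnormal if it has a
consistent system of probability measures and all basic
vectors are its $C^\infty$-vectors (cf.\
\cite[Theorem 5.2.1]{bjjs11}). The purpose of the present
paper is to give a simple proof of this theorem.

Two proofs can be found in the literature. The original
one truncates the measures, applies Lambert's theorem to
the resulting bounded shifts, and passes to the limit with
the help of a characterization of subnormality due to
Cicho\'n, Stochel and Szafraniec \cite{c-s-sz}. The second
one, which is the closest to ours, goes through
composition operators and needs no $C^\infty$-vectors. It
was given for rootless and leafless trees with nonzero
weights in \cite[Theorem 47]{bjjs15}, and for all
countably infinite trees in \cite[Theorem 3.2]{bdjs}, the
latter result being deduced from the main criterion of
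\cite{bjjs18} (see also \cite[Theorem 3.6]{bdp} for a
variant with operator weights). Following an idea of
Lambert \cite{lam2}, one lifts the operator to an
$L^2$-space over a product set. One then finds the modulus
of the lifted operator by computing a Radon-Nikodym
derivative, checks a characterization of quasinormality,
and finally invokes the theorem that unbounded quasinormal
operators are subnormal (cf.\ \cite[Theorem 2]{StSz}; see
\cite{bro} for the bounded case).

We observe that the lifted operator does not have to be
analyzed at all. The consistency condition says, as it
stands, that the mapping
\begin{align*}
(WF)_v(s)=\frac{\lambda_v}{\sqrt s}\,F_{\pa v}(s),
\quad s>0,
\end{align*}
preserves the norm of $\bigoplus_{v} L^2(\mu_v)$ away from
$s=0$ (see Lemma \ref{isom}). Since $W$ does not move the
variable $s$, it commutes with the operator $R$ of
multiplication by $\sqrt s$, and the weighted shift is the
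restriction of $WR$ to constant functions. Replacing $W$
by a unitary $2\times2$ matrix turns $WR$ into a normal
operator. This yields Theorem \ref{main}, which contains
both \cite[Theorem 5.2.1]{bjjs11} and the subnormality
assertion of \cite[Theorem 3.2]{bdjs}. The proof relies on
none of the results quoted above. In particular, it
involves no approximation, moment theory, Radon-Nikodym
derivatives, conditional expectations, polar
decompositions or results on quasinormal operators.

It should be said which ingredients are borrowed. The
space $\bigoplus_{v} L^2(\mu_v)$ and the embedding by
constant functions come from
\cite{lam2,bjjs15,bjjs18,bdp}, and $WR$ is the quasinormal
extension constructed there. The matrix in Lemma
\ref{ext} is the unitary dilation of Halmos \cite{hal1},
and its use is the classical way of extending a bounded
quasinormal operator (cf.\ \cite{hal2}). Our contribution
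is to start from the isometry $W$, which removes all the
steps that lie between these two ingredients. The saving
is not due to the discreteness of trees, for the same
argument works for weighted composition operators (see
Remark \ref{wco}).

\section{Preliminaries}
\subsection{Notation and terminology}
We put $\rbb_+=[0,\infty)$. The Borel $\sigma$-algebra of
$\rbb_+$ is denoted by $\borel{\rbb_+}$ and the unit point
mass at $0$ by $\delta_0$. Empty sums are equal to $0$,
$\frac10=\infty$ and $0\cdot\infty=0$.

Hilbert spaces are complex, operators are linear, and
$\dz A$ is the domain of an operator $A$. Equality of
operators includes equality of their domains. An operator
$N$ is {\em normal} if it is closed, densely defined and
satisfies $N^*N=NN^*$. A densely defined operator $S$ in
$\hh$ is {\em subnormal} if $\hh$ can be embedded
isometrically in another Hilbert space in such a way that
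$S$ becomes a restriction of a normal operator.

\subsection{Weighted shifts on directed trees}
Let $\tcal=(V,E)$ be a {\em directed tree}, that is, a
connected directed graph without circuits in which every
vertex is the end of at most one edge. The set $V$ may
have any cardinality. If $(u,v)\in E$, we call $u$ the
{\em parent} of $v$ and write $u=\pa v$. Let $V^\circ$ be
the set of vertices that have a parent (so $V\setminus
V^\circ$ is empty or consists of the root), and let $\dzi
u=\{v\in V^\circ\colon \pa v=u\}$. All we need to know
about $\tcal$ is that
\begin{align}\label{part}
\text{$V^\circ$ is the disjoint union of the sets
$\dzi u$, $u\in V$.}
\end{align}

Let $\lambdab=\{\lambda_v\}_{v\in V^\circ}\subseteq\cbb$.
For $f\colon V\to\cbb$, set
\begin{align*}
(\varLambda f)(v)=
\begin{cases}
\lambda_v f(\pa v) & \text{if } v\in V^\circ,\\
0 & \text{if } v\in V\setminus V^\circ.
\end{cases}
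\end{align*}
The {\em weighted shift} $\slam$ on $\tcal$ with weights
$\lambdab$ is the restriction of $\varLambda$ to
$\dz{\slam}=\{f\in\ell^2(V)\colon \varLambda
f\in\ell^2(V)\}$. The characteristic function of $\{u\}$
is denoted by $e_u$; these {\em basic vectors} form an
orthonormal basis of $\ell^2(V)$.

As in \cite{bjjs11}, a system $\{\mu_v\}_{v\in V}$ of
Borel probability measures on $\rbb_+$ is called {\em
consistent} (with $\lambdab$) if there are nonnegative
real numbers $\{\varepsilon_v\}_{v\in V}$ such that
\begin{align}\label{cc}
\mu_u(\sigma)=\sum_{v\in\dzi u}|\lambda_v|^2
\int_\sigma\frac1s\D\mu_v(s)
+\varepsilon_u\delta_0(\sigma),
\quad \sigma\in\borel{\rbb_+},\, u\in V.
\end{align}

\section{Subnormality of Weighted Shifts}
\subsection{A normal operator matrix}
We first record the operator-theoretic part of the
argument.

\begin{lem}\label{ext}
Let $R$ be a positive selfadjoint operator in a Hilbert
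space $\kk$ and let $W\colon\kk\to\kk$ be an isometry that
commutes with $(I+R)^{-1}$. Then
\begin{align}\label{N}
N=\begin{bmatrix} W & I-WW^*\\ 0 & W^*\end{bmatrix}
\begin{bmatrix} R & 0\\ 0 & R\end{bmatrix}
\end{align}
is a normal operator in $\kk\oplus\kk$, and $N(F\oplus
0)=WRF\oplus 0$ for all $F\in\dz R$.
\end{lem}

\begin{proof}
Denote the two factors in \eqref{N} by $U$ and $T$
respectively. Since $W^*W=I$ and $I-WW^*$ is an orthogonal
projection annihilating the range of $W$, matrix
multiplication gives $U^*U=UU^*=I$. Hence $N=UT$ is closed
and densely defined, and $N^*=TU^*$. The bounded
selfadjoint operator $(I+R)^{-1}$ commutes with $W$, and
so with $W^*$. Thus $U(I+T)^{-1}U^*=(I+T)^{-1}$. Taking
inverses, we get $UTU^*=T$, whence
\begin{align*}
NN^*=UT^2U^*=(UTU^*)^2=T^2=TU^*UT=N^*N.
\end{align*}
The last assertion is read off from \eqref{N}.
\end{proof}

\subsection{Consistent systems of measures}\label{csm}
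Fix a system $\{\mu_v\}_{v\in V}$ consistent with
$\lambdab$. Let $\ff$ be the vector space of all families
$F=\{F_v\}_{v\in V}$ of complex Borel functions on
$\rbb_+$, and put
\begin{align*}
\|F\|^2=\sum_{v\in V}\int_{\rbb_+}|F_v|^2\D\mu_v
\in[0,\infty], \quad F\in\ff.
\end{align*}
For $f\colon V\to\cbb$ and $F\in\ff$, define
$Jf,RF,WF\in\ff$ by
\begin{gather}\notag
(Jf)_v(s)=f(v), \qquad (RF)_v(s)=\sqrt s\,F_v(s),
\\ \label{W}
(WF)_v(s)=
\begin{cases}
\dfrac{\lambda_v}{\sqrt s}\,F_{\pa v}(s)
  & \text{if } s>0 \text{ and } v\in V^\circ,\\[1.5ex]
0 & \text{if } s>0 \text{ and } v\notin V^\circ,\\
F_v(0) & \text{if } s=0.
\end{cases}
\end{gather}

\begin{lem}\label{isom}
For all $F\in\ff$ and $f\colon V\to\cbb$, the following
assertions hold\/{\em :}
\begin{enumerate}
\item[(i)] $\|WF\|=\|F\|$,
\item[(ii)] $(WRJf)_v=(J\varLambda f)_v$ a.e.\ $[\mu_v]$
for every $v\in V$.
\end{enumerate}
\end{lem}

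\begin{proof}
(i) Integrating $|F_u|^2$ over $(0,\infty)$ with respect
to both sides of \eqref{cc}, we obtain
\begin{align*}
\int_{(0,\infty)}|F_u|^2\D\mu_u
=\sum_{v\in\dzi u}|\lambda_v|^2
\int_{(0,\infty)}\frac{|F_u(s)|^2}{s}\D\mu_v(s)
=\sum_{v\in\dzi u}\int_{(0,\infty)}|(WF)_v|^2\D\mu_v.
\end{align*}
Summing over $u\in V$ and using \eqref{part}, we see that
$(0,\infty)$ contributes the same amount to $\|F\|^2$ and
to $\|WF\|^2$. So does the point $0$, because
$(WF)_v(0)=F_v(0)$ for all $v\in V$.

(ii) For $s>0$, both sides are equal to $(\varLambda
f)(v)$. For $s=0$, the left-hand side vanishes, and so
does the right-hand side unless $v\in V^\circ$ and
$\lambda_v\neq0$. In that case $\mu_v(\{0\})=0$, since
otherwise \eqref{cc} would give $\mu_{\pa
v}(\{0\})=\infty$.
\end{proof}

\subsection{The criterion}
The main result now follows by putting the two lemmas
together.

\begin{thm}\label{main}
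Let $\slam$ be a densely defined weighted shift on a
directed tree $\tcal$ with weights
$\lambdab=\{\lambda_v\}_{v\in V^\circ}$. If there exists a
system $\{\mu_v\}_{v\in V}$ of Borel probability measures
on $\rbb_+$ which is consistent with $\lambdab$, then
$\slam$ is subnormal. In particular, this conclusion holds
if dense definiteness is replaced by the assumption that
$e_u\in\bigcap_{n=1}^\infty\dz{\slam^n}$ for every $u\in
V$.
\end{thm}

\begin{proof}
Let $\kk=\bigoplus_{v\in V}L^2(\mu_v)$; this is the space
$\{F\in\ff\colon\|F\|<\infty\}$ modulo the families with
$\|F\|=0$. As each $\mu_v$ has total mass $1$, $J$ embeds
$\ell^2(V)$ isometrically in $\kk$. By Lemma
\ref{isom}\,(i), $W$ induces a well-defined isometry on
$\kk$. Being the multiplication by $\sqrt s$, the operator
$R$ with the domain $\{F\in\kk\colon\|RF\|<\infty\}$ is
positive and selfadjoint, and $(I+R)^{-1}$ is the
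multiplication by $(1+\sqrt s)^{-1}$. The latter commutes
with $W$ by \eqref{W}. Hence, by Lemma \ref{ext}, the
operator $N$ given by \eqref{N} is normal.

If $f\in\dz{\slam}$, then Lemma \ref{isom} yields
\begin{align*}
\|RJf\|=\|WRJf\|=\|J\slam f\|<\infty.
\end{align*}
Therefore $Jf\in\dz R$ and
\begin{align*}
N(Jf\oplus0)=WRJf\oplus0=J\slam f\oplus0.
\end{align*}
This means that $N$ extends $\slam$ under the isometric
embedding $f\mapsto Jf\oplus0$. Finally, an operator whose
domain contains all $e_u$, $u\in V$, is densely defined,
which gives the last assertion.
\end{proof}

We close with a remark that plays no role in the above
proof.

\begin{rem}\label{wco}
Let $(X,\mathscr A,\nu)$ be a $\sigma$-finite measure
space, let $\phi\colon X\to X$ and $w\colon X\to\cbb$ be
measurable, and suppose that $Cf=w\cdot(f\circ\phi)$, on
its maximal domain, is a densely defined operator in
$L^2(\nu)$. Let $\{P(x,\cdot)\}_{x\in X}$ be a measurable
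family of Borel probability measures on $\rbb_+$ such that
\begin{align}\label{cc2}
\int_{\phi^{-1}(\varDelta)}|w(x)|^2P(x,\sigma)\D\nu(x)
=\int_\varDelta\int_\sigma s\,P(x,\D s)\D\nu(x)
\end{align}
for all $\varDelta\in\mathscr A$ and
$\sigma\in\borel{\rbb_+}$. This is an integrated form of
the consistency condition of \cite{bjjs18}. Put
$\D\rho(x,s)=P(x,\D s)\D\nu(x)$. By \eqref{cc2}, the image
of the measure $|w|^2\D\rho$ under
$(x,s)\mapsto(\phi(x),s)$ agrees with $s\D\rho$ on
measurable rectangles. Both measures are finite on
$\varDelta\times[0,n]$ whenever $\nu(\varDelta)<\infty$,
so they are equal. Consequently, $w=0$ a.e.\ $[\rho]$ on
$X\times\{0\}$, and the mapping $W$ given by
\begin{align*}
(WF)(x,s)=\frac{w(x)}{\sqrt s}\,F(\phi(x),s)
\text{ for } s>0, \qquad (WF)(x,0)=F(x,0),
\end{align*}
preserves the $L^2(\rho)$-norm of every measurable
function $F$. These two facts give Lemma \ref{isom} with
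$\varLambda f=w\cdot(f\circ\phi)$, $(Jf)(x,s)=f(x)$ and
$(RF)(x,s)=\sqrt s\,F(x,s)$. The proof of Theorem
\ref{main}, with $\kk=L^2(\rho)$, then shows that $C$ is
subnormal.
\end{rem}

\end{document}
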